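\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\vO}{\varOmega}
\newcommand{\vS}{\varSigma}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\ph}{\widehat{\varphi}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Stability of pure point diffraction]
{Stability of pure point diffraction:\\[1mm] a local criterion and a converse}
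\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baake and Lenz proved that pure point diffraction survives continuous
equivariant deformations. We weaken the hypothesis of this theorem and prove
a converse. For point sets in $\RR^d$ with minimal distance $r$, it suffices
that the diffraction be pure point on a single ball of radius
$j_{d/2}/(\pi r)$, where $j_{d/2}$ is the first positive zero of the Bessel
function $J_{d/2}$. This radius is optimal for $d=1$, within $6\%$ of optimal
for $d=2$, and within a factor $e+o(1)$ for large $d$. Conversely, a bounded
stationary displacement of a pure point diffractive Delone set, of any size and
with any correlations, preserves pure point diffraction if and only if it is
almost periodic up to a relabelling of the displaced points. For small
displacements, we determine the diffuse intensity up to constant factors.
The converse holds on all second countable locally compact Abelian groups.
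Its topological analogue fails, even for regular model sets.
\end{abstract}

\maketitle

\section{Introduction}

The theory of aperiodic order grew out of the observation that a solid without
periods can have a diffraction pattern made of Bragg peaks alone. Since atoms
are never exactly where a model puts them, one needs to know which changes of
their positions are compatible with such a pattern.

The basic positive answer is due to Baake and Lenz \cite[Thms.~3 and 4]{BL2}.
If each point of a Delone set is moved by a continuous function of its
environment, the new hull is a factor of the old one. It inherits pure point
diffraction, as well as unique ergodicity together with continuity of the
eigenfunctions. Lenz and Strungaru \cite{LS} extended the spectral statement to
measurable equivariant perturbations. Almost periodic modulations are treated
in \cite{LLRSS}, where it is also asked which deformations retain pure point
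diffraction. On the other side, Hof \cite{Hof} showed that independent random
displacements create a continuous component. Pure point diffraction itself has
been characterized by mean almost periodicity \cite{Gou,LSS}.

These stability theorems have two limitations. They require the diffraction to
be pure point on all of reciprocal space, of which an experiment sees only a
bounded part, and their conditions on the deformation are merely sufficient.
We remove both. Let $j_{d/2}$ be the first positive zero of $J_{d/2}$, and put
\[
  R_d\;:=\;\frac{j_{d/2}}{\pi}\,,\qquad\text{so that}\quad
  R_1=1,\quad R_2=1.2196\ldots,\quad R_d\sim\frac{d}{2\pi}\,.
\]
The number $R_2$ is the constant of Rayleigh's resolution criterion.
Informally, we prove the following.

\smallskip\noindent
{\bf Result.} {\it Let a Delone set in $\RR^d$ have minimal distance at least
$r$, and let its diffraction be pure point on one closed ball of radius $R_d/r$,
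with any centre. Then, this set and all its equivariant deformations are pure
point diffractive. An arbitrary bounded stationary displacement of its points
gives a pure point diffractive structure if and only if the same structure can
be reached by a bounded almost periodic displacement.}

\smallskip

The precise statements are Theorems~\ref{local} and \ref{converse}. The former
also extends the assertion of \cite{BL2} on continuous eigenfunctions, and
covers systems that are only nearly pure point. For displacements smaller than
$r/2$, Theorem~\ref{small} shows that the diffuse intensity in a ball is
comparable to the mean square distance of the displacement from the almost
periodic ones. The situations of \cite{BL2} and \cite{Hof} are the two extreme
cases of this estimate.

We then examine how far these results can be improved. The radius is optimal
for $d=1$ and has the right order in $d$ (Theorem~\ref{radius}). For $d\ge2$,
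the optimal constant lies strictly below $R_d$; we do not know its value. The
displacement in the converse is constructed almost surely and is measurable.
It cannot in general be made continuous, or even Riemann integrable
(Theorem~\ref{modelsets}). Finally, among second countable non-compact locally
compact Abelian groups, the converse always holds, while a compact part of the
spectrum suffices precisely for Lie groups (Theorem~\ref{groups}).

\smallskip

Let us indicate the closest earlier work. For Meyer sets, Strungaru showed that
the continuous part of the diffraction vanishes or has relatively dense support;
see \cite{Str} and references therein. Corollary~\ref{single} extends this to
all uniformly discrete sets, with an explicit radius. Bj\"orklund \cite{Bj}
recently constructed Delone processes whose continuous spectrum is non-zero but
avoids a neighbourhood of the origin, so some lower bound on the radius is
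needed. The splitting of the diffraction by conditional expectation goes back to
Aujogue \cite{Auj}. The test function in Section~\ref{Packings} was introduced
into the theory of super-resolution by Hockmann and Kunis \cite{HK}, compare
\cite{CE}. Hockmann \cite{Ho} obtained the constant $R_d$ for the linearized
problem, which concerns point masses and dipoles on one separated set. Here, a
packing argument allows us to compare two unrelated sets with the same constant.

Our proof of the converse follows the strategy of Marks and Unger \cite{MU},
which passes from real flows to integer flows and then to matchings. For two
regular model sets from one Euclidean cut and project scheme, a measurable
bounded matching was obtained by Etkind, Grepstad, Kolountzakis and Lev
\cite{EGKL} from the measurable Hall theorem of \cite{CS}.

\smallskip

Section~\ref{Generalities} fixes the setting, and Section~\ref{Packings}
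contains the basic inequality. The stability theorem is proved in
Section~\ref{Local} and its converse in Section~\ref{Converse}.
Sections~\ref{Radius} and \ref{Example} deal with sharpness, and
Section~\ref{Further} with other groups.

\section{Generalities on stationary measures}\label{Generalities}

Throughout, $(X,m)$ is a standard Borel probability space with a measurable,
measure preserving action $\alpha$ of $\RR^d$. Ergodicity is not assumed. We
write $\EE$ for expectation, $T_tf=f\circ\alpha_{-t}$, and
$\widehat h(k)=\int h(x)e^{-2\pi ik\cdot x}\dd x$. The spectral measure $\rho_f$
of $f\in L^2(X,m)$ is defined by
$\langle f,T_tf\rangle=\int e^{2\pi ik\cdot t}\dd\rho_f(k)$. A set is
{\em $r$-separated\/} if distinct points of it have distance at least $r$. The
letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{definition}
A\/ {\em stationary measure} is a measurable map $\xi\mapsto\omega_\xi$ from $X$
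to the complex Radon measures on $\RR^d$ such that $|\omega_\xi|(t+[0,1]^d)$ is
bounded uniformly in $t$ and $\xi$, and such that, for each $t$, one has
$\omega_{\alpha_t\xi}=\delta_t*\omega_\xi$ almost surely. It is an\/
{\em $r$-comb} if each $\omega_\xi$ has $r$-separated support.
\end{definition}

A stationary point set $\vL$ is identified with
$\delta_\vL=\sum_{x\in\vL}\delta_x$. We call it {\em Delone\/} if its
realizations are uniformly discrete and relatively dense, with common constants.
As in \cite{BL2}, a TMDS is a vaguely compact, translation invariant set $\vO$
of uniformly translation bounded measures. For any invariant probability measure
$m$ on $\vO$, the identity map of $\vO$ is a stationary measure.

The {\em diffraction\/} of a stationary measure $\omega$ is the positive measure
$\gh_\omega$ such that the functions $f_h:=(h*\omega)(0)$ satisfy
\begin{equation}\label{dworkin}
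  \rho_{f_h}=|\widehat h|^2\,\gh_\omega\,,\qquad\text{in particular}\quad
  \EE\,|(h*\omega)(0)|^2=\int|\widehat h|^2\dd\gh_\omega\,,
\end{equation}
for all $h\in C_c(\RR^d)$; see \cite{BL1,LS}. This extends to Schwartz
functions. The atoms of $\gh_\omega$ are the {\em Bragg peaks}, and
$\gh^{\,\rm c}_\omega$ denotes the continuous part.

For a subgroup $\vS\subset\RR^d$, let $\cH_\vS$ be the closed span of the
eigenfunctions of $T$ with eigenvalue in $\vS$, and let $\cF_\vS$ be the
$\sigma$-algebra that they generate. All $\sigma$-algebras are taken modulo null
sets. We write $\cK:=\cF_{\RR^d}$ for the Kronecker $\sigma$-algebra.

\begin{fact}
One has $\cH_\vS=L^2(X,\cF_\vS,m)$.
\end{fact}
\begin{proof}
If $f$ is an eigenfunction, $|f|$ is invariant, so $f1_{\{|f|\le n\}}$ lies in
the same eigenspace. Hence, the bounded eigenfunctions with eigenvalue in $\vS$
are total in $\cH_\vS$. Their span is a unital algebra which is closed under
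conjugation and generates $\cF_\vS$.
\end{proof}

The projection $P$ onto $\cH_\vS$ is thus a conditional expectation. We equip
$X\times X$ with the {\em relatively independent joining over $\cF_\vS$}, under
which $f(\xi)g(\xi')$ has expectation $\EE(Pf\cdot Pg)$. It is invariant under
the diagonal action. A prime will indicate evaluation in the second coordinate.

\begin{lemma}\label{copy}
Let $\omega$ be a stationary measure, and let $\gh^{\,\vS}_\omega$ be
$\gh_\omega$ with its atoms in $\vS$ removed.
\begin{itemize}
\item[\rm (a)] In the joining over $\cF_\vS$, the diffraction of
$\omega-\omega'$ is $2\gh^{\,\vS}_\omega$.
\item[\rm (b)] One has $\gh^{\,\vS}_\omega=0$ if and only if $\omega$ is
$\cF_\vS$-measurable. In particular, $\gh_\omega$ is pure point if and only if
$\omega$ is $\cK$-measurable.
\end{itemize}
\end{lemma}
\begin{proof}
The definition of the joining gives
$\langle f-f',g-g'\rangle=2\langle f-Pf,g-Pg\rangle$. With $g=T_tf$, we obtain
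$\rho_{f-f'}=2\rho_{f-Pf}$. As $\cH_\vS$ is the sum of the eigenspaces for
$\vS$, the measure $\rho_{f-Pf}$ is $\rho_f$ with its atoms in $\vS$ removed.
For $f=f_h$, this proves (a). It also shows that $\gh^{\,\vS}_\omega=0$ if and
only if all $f_h$ lie in $\cH_\vS$. Since countably many $f_h$ determine
$\omega$, (b) follows.
\end{proof}

\section{An inequality for pairs of packings}\label{Packings}

Fix $r>0$, put $R=R_d/r$ and $\kappa=2\pi R$, and let $U$ be the open ball of
radius $r/2$ around $0$. The smooth function
$u(x)=|x|^{1-d/2}J_{d/2-1}(\kappa|x|)$ solves $\Delta u=-\kappa^2u$. Its radial
derivative $-\kappa|x|^{1-d/2}J_{d/2}(\kappa|x|)$ is negative for $0<|x|<r/2$ and
vanishes on $\partial U$. By the divergence theorem, $\int_Uu=0$, so the value
$u_0$ of $u$ on $\partial U$ is negative. Following \cite{HK}, define
\[
  \varphi\;:=\;(1-u/u_0)\,1_U\,.
\]
This function belongs to $C^1_c(\RR^d)$ and has bounded second derivatives. On
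$U$, it is positive and strictly decreasing in $|x|$. As a distribution, it
satisfies
\begin{equation}\label{pde}
  \Delta\varphi+\kappa^2\varphi\;=\;\kappa^2\,1_U\,.
\end{equation}
The function $g:=\varphi*1_U$ is even, continuous and non-negative, and it
vanishes for $|x|\ge r$. If $\vL$ is $r$-separated, the balls $y+U$ with
$y\in\vL$ are disjoint, whence
\begin{equation}\label{packing}
  \sum_{y\in\vL}g(x-y)\;=\;\int_{\vL+U}\varphi(x-z)\dd z\;\le\;\int\varphi
  \;=\;g(0)\qquad\text{for all }x\in\RR^d .
\end{equation}

\begin{lemma}\label{finite}
Let $\vL$ and $\vL'$ be finite $r$-separated sets, and let
$\nu=\sum_{x\in\vL}a_x\delta_x+\sum_{y\in\vL'}b_y\delta_y$ with complex
coefficients. Then, $\|\nabla\varphi*\nu\|_2\le\kappa\,\|\varphi*\nu\|_2$.
\end{lemma}
\begin{proof}
By \eqref{pde} and Plancherel's theorem,
\begin{equation}\label{form}
  \|\varphi*\nu\|_2^2-\kappa^{-2}\|\nabla\varphi*\nu\|_2^2\;=\;
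  \iint g(x-y)\dd\nu(x)\dd\overline{\nu}(y)\;=:\;Q_g(\nu).
\end{equation}
Since $g(x-y)=0$ for distinct points of $\vL$, and likewise for $\vL'$,
\begin{equation}\label{squares}
\begin{split}
  Q_g(\nu)\;=\;\sum_{x\in\vL,\,y\in\vL'}g(x-y)\,|a_x+b_y|^2
  &+\sum_{x\in\vL}\Big(g(0)-\sum_{y\in\vL'}g(x-y)\Big)|a_x|^2\\
  &+\sum_{y\in\vL'}\Big(g(0)-\sum_{x\in\vL}g(x-y)\Big)|b_y|^2 .
\end{split}
\end{equation}
Every term is non-negative, by \eqref{packing}.
\end{proof}

Note that the points of $\vL'$ may come arbitrarily close to those of $\vL$.

For $k_0\in\RR^d$, put $\varphi_{k_0}(x)=e^{2\pi ik_0\cdot x}\varphi(x)$. A
measure $\omega=\sum w_x\delta_x$ with $r$-separated support is determined by
$\varphi_{k_0}*\omega$. Indeed, its atoms are the strict local maxima of
$|\varphi_{k_0}*\omega|=\sum|w_x|\varphi(\cdot-x)$, and
$(\varphi_{k_0}*\omega)(x)=w_x\varphi(0)$ at each of them.

\begin{prop}\label{gap}
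Let $\omega$ and $\omega'$ be $r$-combs on a common probability space, and let
$\sigma$ be the diffraction of $\nu=\omega-\omega'$. Let $B$ be a closed ball
with centre $k_0$ and radius $R'\ge R$.
\begin{itemize}
\item[\rm (a)] If $\sigma(B)=0$, then $\omega=\omega'$ almost surely.
\item[\rm (b)] One has
$\big(1-(R/R')^2\big)\,\EE\,|(\varphi_{k_0}*\nu)(0)|^2\le\ph(0)^2\,\sigma(B)$.
\end{itemize}
\end{prop}
\begin{proof}
Apply Lemma~\ref{finite} to the restriction of $e^{-2\pi ik_0\cdot x}\nu$ to the
cube $[0,n]^d$. Up to an error $O(n^{d-1})$, uniformly in the realization, the two
squared norms equal the corresponding integrals over this cube for the
unrestricted measure. Take expectations, divide by $n^d$ and let $n\to\infty$.
By \eqref{dworkin}, this yields
\begin{equation}\label{moment}
  \int|k-k_0|^2\,\ph(k-k_0)^2\dd\sigma(k)\;\le\;R^2I,\qquad
  I:=\int\ph(k-k_0)^2\dd\sigma(k)=\EE\,|(\varphi_{k_0}*\nu)(0)|^2 .
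\end{equation}
If $\sigma(B)=0$, then $|k-k_0|>R$ holds $\sigma$-almost everywhere, and
\eqref{moment} forces $I=0$. By stationarity and continuity,
$\varphi_{k_0}*\omega=\varphi_{k_0}*\omega'$ almost surely, which gives (a). In
general, \eqref{moment} shows that the complement of $B$ contributes at most
$(R/R')^2I$ to $I$. As $|\ph|\le\ph(0)$, we obtain (b).
\end{proof}

\section{Deforming Delone dynamical systems: One ball suffices}\label{Local}

Let $\vO$ be a TMDS. An {\em admissible deformation map\/} \cite{BL2} assigns to
each $\omega\in\vO$, in a continuous way, a measure $\lambda^\omega$ with support
in a fixed compact set. The deformed measure is
\[
  \varPhi^\lambda(\omega)\;=\;\int\delta_x*\lambda^{\alpha_{-x}\omega}\dd\omega(x).
\]
By \cite[Lemma~4]{BL2}, $\varPhi^\lambda$ is a continuous equivariant map onto a
TMDS $\vO^\lambda$. Given an invariant probability measure $m$ on $\vO$, we write
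$\gh$ for the diffraction of $\vO$ and $\gh_\lambda$ for that of $\vO^\lambda$
with the image measure.

\begin{theorem}\label{local}
Let $\vO$ be a\/ {\rm TMDS} of measures on $\RR^d$ with $r$-separated supports,
with an invariant probability measure $m$. Let $\lambda$ be an admissible
deformation map, and let $B$ be any closed ball of radius at least $R_d/r$.
\begin{itemize}
\item[\rm (a)] If\/ $\gh$ is pure point on $B$, then $\gh$ and $\gh_\lambda$ are
pure point, and all their Bragg peaks lie in the group $\vS$ generated by the
Bragg peaks of\/ $\gh$ in $B$. The same holds for every stationary measure defined
on $(\vO,m)$.
\item[\rm (b)] Assume in addition that $\vO$ is uniquely ergodic and that each
Bragg peak in $B$ has a continuous eigenfunction. Then, $\vO$ and $\vO^\lambda$
are uniquely ergodic with pure point diffraction, and all their eigenfunctions
are continuous.
\item[\rm (c)] Let the radius of $B$ exceed $R_d/r$. For each compact
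$K\subset\RR^d$ and each $\varepsilon>0$, there is a constant $C$, independent of
$m$, such that
\[
  \gh^{\,\rm c}_\lambda(K)\;\le\;\varepsilon+C\,\gh^{\,\rm c}(B).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(a): In the joining over $\cF_\vS$, the diffraction of $\omega-\omega'$ vanishes
on $B$, by Lemma~\ref{copy}(a). Proposition~\ref{gap}(a) gives $\omega=\omega'$,
so $\gh^{\,\vS}=0$. By Lemma~\ref{copy}(b), the identity map of $\vO$ is
$\cF_\vS$-measurable. Every stationary measure on $\vO$, in particular
$\varPhi^\lambda$, is then $\cF_\vS$-measurable, and Lemma~\ref{copy}(b) applies
once more.

(b): We have just seen that $L^2(\vO,m)=\cH_\vS$, so all eigenvalues lie in
$\vS$. By ergodicity, the eigenspaces are one-dimensional and eigenfunctions have
constant modulus. Each eigenfunction is therefore a multiple of a product of the
given continuous ones and their conjugates. This proves the claim for $\vO$. It
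passes to $\vO^\lambda$ by \cite[Thm.~4(c)]{BL2}, which states that these three
properties are jointly inherited under admissible deformations.

(c): Choose $h\in C_c(\RR^d)$ with $|\widehat h|\ge1$ on $K$, put
$f(\omega)=(h*\varPhi^\lambda(\omega))(0)$, and let $k_0$ be the centre of $B$.
For $n\in\NN$, the inequality
\[
  |f(\omega)-f(\omega')|^2\;<\;\varepsilon+
  n\int_{|t|\le n}\big|\big(\varphi_{k_0}*(\omega-\omega')\big)(t)\big|^2\dd t
\]
defines an open subset of $\vO\times\vO$. These sets increase with $n$. They
cover $\vO\times\vO$, because $\varphi_{k_0}*\omega$ determines $\omega$. By
compactness, the inequality holds everywhere for some $n$. Take its expectation
in the joining over $\cK$. By Lemma~\ref{copy}(a), the left side becomes at least
$2\gh^{\,\rm c}_\lambda(K)$. By Proposition~\ref{gap}(b) with
$\sigma=2\gh^{\,\rm c}$, the right side becomes at most
$\varepsilon+C\gh^{\,\rm c}(B)$.
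\end{proof}

As no ergodicity was needed in (a), it applies to individual sets.

\begin{coro}\label{single}
Let $\vL\subset\RR^d$ be $r$-separated, and let $\gamma$ be its autocorrelation
along some van Hove sequence $(A_n)$. Then, $\gh^{\,\rm c}$ either vanishes or
gives positive mass to every closed ball of radius $R_d/r$.
\end{coro}
\begin{proof}
Let $m$ be a limit point of the distributions of $\delta_{\vL-t}$, with $t$
uniform in $A_n$. It is an invariant measure on the hull, and
\[
  \int|f_h|^2\dd m\;=\;\lim_{n\to\infty}\frac1{|A_n|}\int_{A_n}|h*\delta_\vL|^2
  \;=\;\int|\widehat h|^2\dd\gh
\]
for all $h\in C_c(\RR^d)$. So, $\gh$ is the diffraction of $m$, and
Theorem~\ref{local}(a) applies.
\end{proof}

\section{General displacements: The converse}\label{Converse}

In this section, $\vL$ is a stationary $r$-separated set whose diffraction is
pure point on some closed ball of radius $R_d/r$. By Theorem~\ref{local}, applied
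to the law of $\vL$, it is pure point diffractive, hence $\cK$-measurable.

\begin{definition}
A\/ {\em displacement} of $\vL$ is a family of vectors $q(x)=q_\xi(x)\in\RR^d$,
$x\in\vL_\xi$, such that the $d$ components of\/ $\sum_{x\in\vL}q(x)\delta_x$ are
stationary measures. It is\/ {\em almost periodic} if they are $\cK$-measurable.
The displaced structure is $\omega_q:=\sum_{x\in\vL}\delta_{x+q(x)}$.
\end{definition}

Displacements are bounded by definition. The space $X$ may be much larger than
the hull of $\vL$, so $q$ need not be a function of $\vL$. The point deformations
of \cite{BL2}, their bounded measurable versions, and almost periodic modulations
all give almost periodic displacements. Random displacements with arbitrary
correlations are included as well. In fact, any bounded rule for moving the
points of a single Delone set leads to a displacement, through an invariant
measure on the hull of the marked set.

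We begin with the case where the points cannot overlap, as in \cite[Thm.~3]{BL2}.
Let $x_1,\dots,x_N$ be the points of $\vL\cap[0,1)^d$ in lexicographic order, and
set $q(x_i)=0$ for $i>N$. Define
\[
  D(q)\;:=\;\sum_i\EE\,\big|q(x_i)-\EE(q(x_i)\mid\cK)\big|^2 .
\]
This is the mean square distance, per unit volume, from $q$ to the almost
periodic displacements. It vanishes if and only if $q$ is almost periodic.

\begin{theorem}\label{small}
Let $|q|\le a<r/2$, and let $B$ be a closed ball with centre $k_0$ and radius
$R'>R_d/(r-2a)$. Then,
\[
  c\,D(q)\;\le\;\gh^{\,\rm c}_{\omega_q}(B)\;\le\;C\,(1+|k_0|^2)\,D(q),
\]
where $c,C>0$ depend only on $d$, $r$, $a$ and $R'$. In particular, $\omega_q$ is
pure point diffractive if and only if $q$ is almost periodic.
\end{theorem}
\begin{proof}
Put $s=r-2a$, so that $\omega_q$ is an $s$-comb. In the joining over $\cK$, we
have $\vL=\vL'$ and $\EE\sum_i|q(x_i)-q'(x_i)|^2=2D(q)$. Let $h\in C_c(\RR^d)$
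vanish for $|x|\ge s/2$. The functions
$h(\cdot-x-q(x))-h(\cdot-x-q'(x))$, $x\in\vL$, then live on the disjoint balls of
radius $r/2$ around the points $x$. Averaging over large cubes and using
Lemma~\ref{copy}(a), we obtain
\begin{equation}\label{campbell}
  2\int|\widehat h|^2\dd\gh^{\,\rm c}_{\omega_q}
  \;=\;\EE\,\big|\big(h*(\omega_q-\omega_q')\big)(0)\big|^2
  \;=\;\EE\sum_i\big\|h(\cdot-q(x_i))-h(\cdot-q'(x_i))\big\|_2^2\,.
\end{equation}
For the lower bound, take $h=\varphi_{k_0}$, constructed with $s$ in place of
$r$. For $|t|\le r$, one has
\[
  \|h(\cdot-t)-h\|_2\;\ge\;\|\varphi(\cdot-t)-\varphi\|_2\;\ge\;c\,|t|.
\]
So, \eqref{campbell} is at least $cD(q)$, and Proposition~\ref{gap}(b) applies.
For the upper bound, take $h=e^{2\pi ik_0\cdot x}h_0$, where $h_0$ is smooth, has
small support, and satisfies $|\widehat{h_0}(k)|\ge1$ for $|k|\le R'$. Then, use
$\|h(\cdot-t)-h\|_2\le|t|\,\|\nabla h\|_2\le C(1+|k_0|)|t|$.
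\end{proof}

For larger displacements, the last statement of Theorem~\ref{small} is false.
Group the points of a randomly translated copy of $\ZZ$ into consecutive pairs,
and swap each pair independently with probability $1/2$. This displacement is not
almost periodic, though it leaves the set unchanged. We shall see that such
relabellings are the only obstruction.

We need two combinatorial lemmas. A {\em flow\/} on the nearest neighbour graph
$\ZZ^d$ is an antisymmetric real function $\psi$ on the oriented edges, and
$\dv\psi(v)=\sum_{w\sim v}\psi(v,w)$. A {\em dyadic structure\/} is a decreasing
sequence of cosets $c_n+2^n\ZZ^d$. A construction is called {\em canonical\/} if
it is Borel measurable in its data and commutes with translations. The first
lemma is a variant of the rounding theorem in \cite{MU}. The dyadic structure
permits a short proof that needs no freeness assumption.

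\begin{lemma}\label{round}
From a dyadic structure and a flow $\psi$ with integer divergence, one can
canonically construct an integer flow $\eta$ with $\dv\eta=\dv\psi$ and
$|\eta-\psi|\le2d+1$.
\end{lemma}
\begin{proof}
For $d=1$, take $\eta(v,v+1)=\lfloor\psi(v,v+1)\rfloor$. Let $d\ge2$. For each
$n\ge2$, partition $\ZZ^d$ into the boxes $v+\{-2^{n-1},\dots,2^{n-1}-1\}^d$ with
$v\in c_n+2^n\ZZ^d$. The {\em shell\/} of a box consists of its vertices with at
least one extremal coordinate. It is connected.

We modify $\psi$ successively for $n=2,3,\dots$, in each box separately. The
restriction $\psi_0$ of the current flow to the edges within the box has integer
divergence off the shell, and its total divergence is zero. Fix a rooted spanning
tree of the shell. Working from the leaves to the root, choose a flow $\tau$ on
this tree, with $|\tau|\le1/2$, such that $\psi_0+\tau$ has integer divergence
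everywhere; at the root, this is automatic. By the integrality theorem for flows
on finite graphs \cite{FF}, the values of $\psi_0+\tau$ can be rounded up or down
so as to give an integer flow $\eta_0$ with the same divergence. Replace $\psi_0$
by $\eta_0-\tau$. This preserves the divergence and changes each value by less
than $1$. On the edges of the box outside the tree, it makes all values integers
and leaves integer values unchanged. Each choice is among finitely many options,
and we make it by a fixed rule in the coordinates of the box.

The $i$th coordinate of a vertex $v$ is extremal at level $n$ if and only if
$(v-c_n)_i$ is congruent to $2^{n-1}$ or $2^{n-1}-1$ modulo $2^n$. In this case,
$(v-c_l)_i$ is congruent to $0$ or $-1$ modulo $2^l$ for $2\le l<n$, so this
coordinate is not extremal at level $l$. Thus, $v$ lies on a shell at no more than
$d$ levels, which we call exceptional. At every other level, the edges at $v$ lie
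within a box and outside its tree. Their values can therefore change only at
level $2$, at an exceptional level, or at a level directly following an
exceptional one. So, each value changes at most $2d+1$ times and ends up as an
integer.
\end{proof}

\begin{lemma}\label{match}
Regard the half-open cubes $Q$ of a grid of mesh $\ell$ in $\RR^d$ as the vertices
of\/ $\ZZ^d$. Let $\vG$ be a locally finite set, $\omega$ a locally finite sum of
unit point masses, and $\eta$ an integer flow such that
\[
  \dv\eta(Q)=\delta_\vG(Q)-\omega(Q)\quad\text{and}\quad
  2d\,\sup|\eta|\le\delta_\vG(Q)\qquad\text{for all }Q.
\]
Then, one can canonically construct $p\colon\vG\to\RR^d$ with $|p|\le2\sqrt d\,\ell$
and $\omega=\sum_{x\in\vG}\delta_{x+p(x)}$.
\end{lemma}
\begin{proof}
Each cube $Q$ hands $\max(\eta(Q,Q'),0)$ of its own points of $\vG$ to each
neighbour $Q'$. It has enough points to do so, and afterwards it holds exactly
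$\omega(Q)$ points. Match these with the unit masses of $\omega$ in $Q$. All
selections are made in lexicographic order.
\end{proof}

The grids will be supplied by the dyadic solenoid
$\Sol=\varprojlim\RR^d/2^n\ZZ^d$. This is a compact group, on which $\RR^d$ acts
by translation with pure point spectrum. Passing from $X$ to $X\times\Sol$, with
Haar measure on $\Sol$, does not change the law of $(\vL,q)$.

\begin{theorem}\label{converse}
Let $\vL$ be a stationary $r$-separated Delone set whose diffraction is pure point
on a closed ball of radius $R_d/r$, and let $q$ be any displacement of $\vL$.
Then, the following are equivalent.
\begin{itemize}
\item[\rm (i)] The measure $\omega_q$ is pure point diffractive.
\item[\rm (ii)] There is an almost periodic displacement $p$ of $\vL$, defined on
$X\times\Sol$, such that $\omega_p=\omega_q$ almost surely.
\end{itemize}
If $\omega_q$ is an $s$-comb, they are also equivalent to
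\begin{itemize}
\item[\rm (iii)] The diffraction of $\omega_q$ is pure point on some closed ball
of radius $R_d/s$.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (i) and (iii) follows from Theorem~\ref{local}(a).

(ii) $\Longrightarrow$ (i): Both $\vL$ and $p$ are measurable for the Kronecker
$\sigma$-algebra of $X\times\Sol$. Hence, so is $\omega_p$, and
Lemma~\ref{copy}(b) applies.

(i) $\Longrightarrow$ (ii): Let $|q|\le a$. The random measure
$\sum_{x\in\vL}\delta_{(x,x+q(x))}$ on $\RR^d\times\RR^d$ has marginals
$\delta_\vL$ and $\omega_q$. Let $M$ be its conditional expectation given $\cK$,
formed with a regular conditional probability. Then, $M$ is a $\cK$-measurable
positive random measure, supported in $\{|x-y|\le a\}$. It is equivariant, since
$\cK$ is invariant. By Lemma~\ref{copy}(b), $\delta_\vL$ and $\omega_q$ are
$\cK$-measurable, so they are also the marginals of $M$.

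Fix $\ell=2^N>\max(a,r)$. A point $z=(z_n)$ of $\Sol$ determines the grid with
vertices $z_N+\ell\ZZ^d$, and the coordinates $z_{N+n}$ determine a dyadic
structure on its cubes. For each ordered pair of distinct cubes, send the amount
$M(Q\times Q')$ from $Q$ to $Q'$ along the lattice path that adjusts the
coordinates in the order $1,\dots,d$. Only cubes whose closures meet contribute.
The resulting flow $\psi$ satisfies
\[
  \dv\psi(Q)\;=\;M(Q\times\RR^d)-M(\RR^d\times Q)
  \;=\;\delta_\vL(Q)-\omega_q(Q)\;\in\;\ZZ .
\]
For $Q\ne Q'$, the amount $M(Q\times Q')$ is at most the number of points of $\vL$
within distance $a$ of $\partial Q$. Thus, $|\psi|\le C\ell^{d-1}$ with $C$
independent of $\ell$. Lemma~\ref{round} gives an integer flow with the same
divergence, bounded by $C\ell^{d-1}+2d+1$.

Since $\vL$ is Delone, each cube contains at least $c\,\ell^d$ of its points when
$\ell$ is large. For a sufficiently large deterministic $\ell$, Lemma~\ref{match}
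therefore yields a bounded $p$ with $\omega_p=\omega_q$. As $p$ was constructed
canonically from $\vL$, $\omega_q$, $M$ and $z$, it is a displacement, and it is
measurable for the Kronecker $\sigma$-algebra of $X\times\Sol$.
\end{proof}

\section{The size of the ball}\label{Radius}

Let $\varrho_d$ be the infimum of all $\varrho$ with the following property: every
$r$-comb in $\RR^d$ whose diffraction is pure point on some closed ball of radius
$\varrho/r$ is pure point diffractive. We know that $\varrho_d\le R_d$. For a
lower bound, we distort a lattice $L$ by an infinite Blaschke product. The
construction is related to the Poisson formulae of Kurasov and Sarnak \cite{KS},
which have pure point spectrum. Write $L^*$ for the dual lattice and
$\lambda_1\le\dots\le\lambda_d$ for the successive minima.

\begin{prop}\label{blaschke}
For every lattice $L\subset\RR^d$ and every $\varepsilon>0$, there is an ergodic
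stationary Delone set, $\lambda_1(L)/(1+\varepsilon)$-separated and of density at
most $(1+\varepsilon)\dens(L)$, whose diffraction is pure point on
$\{|k|<\lambda_d(L^*)\}$ but has a non-zero continuous part.
\end{prop}
\begin{proof}
The vectors of $L^*$ shorter than $\lambda_d(L^*)$ span a proper subspace, which
is orthogonal to some non-zero vector of $L$. After a similarity, this vector is
$e_1$. Then, every $v\in L^*$ has $v_1\in\ZZ$, and $|v|\ge\lambda_d(L^*)$ whenever
$v_1\ne0$.

Let $\beta(w)=(2w+1)/(w+2)$, and write $\beta(e^{2\pi it})=e^{2\pi ib(t)}$ with $b$
smooth. One has $b(t+1)=b(t)+1$ and $0<b'\le3$. Choose rationally independent
$\varepsilon_n>0$ with $3\sum\varepsilon_n\le\varepsilon$. For $t\in\TT^\NN$, where
$\TT=\RR/\ZZ$, put
\[
  \theta_t(s)=\sum_n\big(b(t_n+\varepsilon_ns)-b(t_n)\big),\qquad
  F_t(x)=x+\theta_t(x_1)\,e_1 .
\]
Then, $0\le\theta_t'\le\varepsilon$. On $X=\TT^\NN\times\RR^d/L$, the formula
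$\alpha_{-x}(t,y)=\big((t_n+\varepsilon_nx_1)_n,\,y+F_t(x)\big)$ defines an action
that preserves Haar measure. The set $\vL_{(t,y)}=\{x: y+F_t(x)\in L\}$ is a
stationary Delone set, with the stated separation and density.

For $v\in L^*$, let $\chi_v=e^{2\pi iv\cdot y}$ and $u_v=(1+\theta_t'(0))\chi_v$.
Poisson's summation formula and the substitution $x\mapsto F_t(x)$ give
\[
  (h*\delta_\vL)(0)\;=\;\dens(L)\sum_{v\in L^*}\int h(-x)\,T_xu_v\dd x
  \qquad\text{for }h\in C_c^\infty(\RR^d).
\]
The subspaces $H_v=L^2(\TT^\NN)\chi_v$ are invariant and mutually orthogonal, so
$\gh=\dens(L)^2\sum_v\rho_{u_v}$.

If $v_1=0$, then $H_v$ is spanned by eigenfunctions, and $\rho_{u_v}$ is pure
point. Let $v_1\ne0$, and let $c_j$ be the Fourier coefficients of $\beta^{v_1}$
on the circle. Then,
\[
  \langle\chi_v,T_x\chi_v\rangle\;=\;
  e^{2\pi iv\cdot x}\prod_n\sum_{j\in\ZZ}|c_j|^2e^{2\pi ij\varepsilon_nx_1}.
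\]
So, $\rho_{\chi_v}$ is the law of $v+\big(\sum_n\varepsilon_nN_n\big)e_1$, where the
$N_n$ are independent and take the value $j$ with probability $|c_j|^2$. They have
finite mean, and they are not constant because $\beta^{v_1}$ is not a monomial. By
L\'evy's theorem \cite{Levy}, a convergent sum of independent random variables has
no atoms if the product of their largest atoms is zero. Hence, $\rho_{\chi_v}$ is
continuous. As $\beta$ is holomorphic in the disc and unimodular on the circle, we
have $v_1N_n\ge0$. Therefore, $\rho_{\chi_v}$ is supported in $\{|k|\ge|v|\}$.
Finally, $2\pi iv_1u_v$ is the derivative of $T_{se_1}\chi_v$ at $s=0$, so
$\rho_{u_v}=(k_1/v_1)^2\rho_{\chi_v}$. This proves the claims on $\gh$.

For $v_1\ne0$, the space $H_v$ is spanned by products of $\chi_v$ with unimodular
eigenfunctions, so it has continuous spectrum. For $v_1=0$, the eigenvalues are
$v+(\sum j_n\varepsilon_n)e_1$, with finitely many non-zero integers $j_n$, and
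only the constants have eigenvalue $0$. This gives ergodicity.
\end{proof}

For $d\ge2$, balls do not tile space, and \eqref{packing} leaves some room. We
next use it to go below $R_d$.

\begin{prop}\label{strict}
For $d\ge2$, one has $\varrho_d<R_d$.
\end{prop}
\begin{proof}
Construct $\varphi$ and $g$ with $r=1$. We claim that, for small $\varepsilon>0$,
\begin{equation}\label{perturbed}
  Q_g(\nu)\;\ge\;-C\varepsilon^{3/2}\,\|\varphi*\nu\|_2^2
\end{equation}
for all $\nu$ as in Lemma~\ref{finite}, but with $\vL$ and $\vL'$ only
$(1-\varepsilon)$-separated. All constants depend on $d$ alone.

The third derivatives of $g$ are convolutions of second derivatives of $\varphi$
with first derivatives of $1_U$. At $x$, they are bounded by a constant times the
area of $\partial U\cap(x+U)$, hence by $C(1-|x|)_+^{1/2}$. So,
$|\nabla^ig(x)|\le C(1-|x|)_+^{7/2-i}$ for $0\le i\le3$. By \eqref{pde}, $\varphi$
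vanishes exactly to second order on $\partial U$, which gives
$g(0)-g(x)=\int_{U\setminus(x+U)}\varphi\ge c|x|^3$ for $|x|\le1$.

Let $0\le\chi\le1$ be a smooth radial function, equal to $1$ for
$|x|\le1-2\varepsilon$ and to $0$ for $|x|\ge1-\varepsilon$, with
$|\nabla^i\chi|\le C\varepsilon^{-i}$ for $i\le 3$. Put $g_0=\chi g$ and
$g_1=g-g_0$. Leibniz's rule and Taylor's formula give
\[
  \|g_1\|_{C^2}\le C\varepsilon^{3/2},\qquad
  g_0(x)\le Ct^3(t+\varepsilon)^{1/2}\quad\text{for }t\ge0,\ |x|\ge1-\varepsilon-t .
\]
If $x$ has distance $t<1/10$ from $\vL'$, it follows that
$\sum_{y\in\vL'}g_0(x-y)\le g(0)-ct^3+Ct^3(t+\varepsilon)^{1/2}$. We can thus fix
$t_0\in(0,1/10)$ such that this sum is at most $g(0)$ for $t,\varepsilon<t_0$.

For a $1$-separated set that does not contain $x$, the inequality \eqref{packing}
is strict. Indeed, if a ball of the packing meets $x+U$, then $x+U$ contains
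infinitely many of its boundary points, and only finitely many of them touch other
balls. By compactness, $\sum_{y\in\vL'}g_0(x-y)\le g(0)-c$ whenever $\varepsilon$
is small and $x$ has distance at least $t_0$ from $\vL'$. The same bounds hold for
$\vL$.

Call $(x,y)\in\vL\times\vL'$ a pair if $|x-y|<t_0$. Each point of either set
belongs to at most one pair. Write $\nu=\nu_1+\nu_2$ with
$\nu_1=\sum_{\rm pairs}a_x(\delta_x-\delta_y)$, and set
\[
  S_1=\sum_{\rm pairs}|a_x|^2|x-y|^2,\qquad
  S_2=\sum_{\rm pairs}|a_x+b_y|^2+\sum_{x\ {\rm unpaired}}|a_x|^2
  +\sum_{y\ {\rm unpaired}}|b_y|^2 .
\]
The identity \eqref{squares} is valid for $g_0$ and gives $Q_{g_0}(\nu)\ge cS_2$.
Each point interacts with boundedly many others, so the mean value theorem gives
$|Q_{g_1}(\nu)|\le C\varepsilon^{3/2}(S_1+S_2)$. On the ball of radius $1/4$ around
a paired point $x$, only its own pair contributes to $\varphi*\nu_1$. Therefore,
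\[
  cS_1\;\le\;\|\varphi*\nu_1\|_2^2\;\le\;2\|\varphi*\nu\|_2^2+CS_2 .
\]
These three estimates prove \eqref{perturbed}.

By \eqref{form}, the inequality \eqref{moment} now holds for
$(1-\varepsilon)$-combs, with $R=R_d(1+C\varepsilon^{3/2})^{1/2}$. If $\sigma$
vanishes on a ball of larger radius, then $\int\ph(k-k_0)^2\dd\sigma(k)=0$ for all
$k_0$ in an open set. As $\ph$ is real analytic and non-zero, integration over
$k_0$ gives $\sigma=0$. With Lemma~\ref{copy}(a), we conclude that
$\varrho_d\le(1-\varepsilon)(1+C\varepsilon^{3/2})^{1/2}R_d$, which is less than
$R_d$ for small $\varepsilon$.
\end{proof}

\begin{theorem}\label{radius}
One has $\varrho_1=R_1=1$. For $d\ge2$,
\[
  \sup_L\,\lambda_1(L)\,\lambda_d(L^*)\;\le\;\varrho_d\;<\;R_d\,.
\]
In particular, $1.154<\varrho_2<1.220$, and
$(1+o(1))\frac{d}{2\pi e}\le\varrho_d\le(1+o(1))\frac{d}{2\pi}$ as $d\to\infty$.
\end{theorem}
\begin{proof}
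Combine Theorem~\ref{local} with Propositions~\ref{blaschke} and \ref{strict}. For
the explicit lower bounds, take $L=\ZZ$, the hexagonal lattice, which gives
$2/\sqrt3$, and the self-dual lattices of Conway and Thompson, which satisfy
$\lambda_1(L)^2\ge(1+o(1))\,d/(2\pi e)$; see \cite[Ch.~II, Thm.~9.5]{MH}.
\end{proof}

On the line, the minimal distance can be replaced by the density, by means of the
classical argument for measures with a spectral gap.

\begin{prop}\label{line}
Let $\omega$ be an ergodic $r$-comb on $\RR$ whose support has density $\rho$. If\/
$\gh_\omega$ is pure point on an open interval $J$ of length greater than $2\rho$,
it is pure point. The factor $2$ is optimal.
\end{prop}
\begin{proof}
In the joining over $\cK$, the diffraction of $\nu=\omega-\omega'$ vanishes on $J$.
By \eqref{dworkin}, with a Schwartz function $h$ such that $\widehat h$ is non-zero
exactly on $J$, the distribution $\widehat\nu$ almost surely vanishes on $J$.
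Suppose that such a realization is non-zero. Multiply it by a character and by a
Schwartz function with narrow spectrum that does not vanish at one of its atoms.
This gives a finite measure $\mu=\sum c_x\delta_x\ne0$ with $\widehat\mu=0$ on
$[-a,a]$, for some $a>\rho$.

Consider the meromorphic function $F(z)=\sum c_x/(z-x)$. For ${\rm Im}\,z>0$, it
equals $-2\pi i\int_a^\infty e^{2\pi ikz}\widehat\mu(k)\dd k$, and a similar formula
holds in the lower half-plane. Hence,
$|F(z)|\le\|\mu\|\,e^{-2\pi a|{\rm Im}\,z|}/|{\rm Im}\,z|$, and the mean of
$\log|F|$ over $|z|=t$ is at most $-4at+O(1)$. By the ergodic theorem, $F$ has at
most $(4\rho+o(1))t$ poles in $|z|\le t$. By Jensen's formula, the same mean is at
least $-(4\rho+o(1))t$, a contradiction. So, $\nu=0$ almost surely. Optimality
follows from Proposition~\ref{blaschke} with $L=\ZZ$.
\end{proof}

\section{Example: Two regular model sets}\label{Example}

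When both structures in Theorem~\ref{converse} are uniquely ergodic with continuous
eigenfunctions, one might hope that $p$ can be chosen as in \cite{BL2}. We show that
this fails. Say that a bounded function $p$ on a Delone set $\vL\subset\RR^2$ has a
{\em uniform mean\/} if $N^{-2}\sum_{x\in\vL\cap(v+[0,N)^2)}p(x)$ converges to a
constant as $N\to\infty$, uniformly in $v$. This holds if $\vL$ and $p$ depend
continuously and equivariantly on a point of a uniquely ergodic system. It also
holds for $p(x)=\vartheta(x^\star)$ on a regular model set, if $\vartheta$ is
Riemann integrable.

Fix $a\in\RR^2$ with $1,a_1,a_2$ rationally independent. For $n\in\ZZ^2$, put
$n^\star=n\cdot a\in\TT$, and let $\oplam(W)=\{n\in\ZZ^2:n^\star\in W\}$.

\begin{theorem}\label{modelsets}
There are compact windows $W,W'\subset\TT$, each the closure of its interior and
with countable boundary, such that the following holds for every $h\in\TT$. There is
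a bijection $x\mapsto x+p(x)$ from $\vL=\oplam(W+h)$ onto $\vG=\oplam(W'+h)$ with $p$
bounded, but no such $p$ has a uniform mean.
\end{theorem}
\begin{proof}
We use two standard facts. For an open interval $J$, the set $\oplam(J)$ meets all
rows of $\ZZ^2$ with uniformly bounded gaps. For each $D$, the set $\oplam(J)$ is
$D$-separated for all sufficiently short intervals $J$.

{\em The windows.} Fix a large constant $A\ge10$, put $D_0=1$, and proceed
inductively for $j\ge1$. Choose $u_j<2^{-j}$ such that $[0,u_j]$ misses all earlier
intervals $J_i,J_i'$, and such that intervals of length $u_j$ give
$D_{j-1}$-separated model sets. Choose disjoint open intervals $J_j,J_j'$ with
closures in $(0,u_j)$. For a large integer $N_j\ge D_{j-1}$, choose
\[
  P_j\subset\oplam(J_j)\cap[0,N_j)^2,\qquad
  P_j'\subset\oplam(J_j')\cap\big([2N_j,3N_j)\times[0,N_j)\big),
\]
each with exactly one point in each of the $N_j$ rows. Put $D_j=2^jAN_j$. Let $I_j$ be
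a closed interval around $0$, so short that $P_j^\star+I_j\subset J_j$ and
$(P_j')^\star+I_j\subset J_j'$, and that all its translates give $D_j$-separated model
sets. Define
\[
  W\;=\;\big[\tfrac12,\tfrac34\big]\cup\{0\}\cup\bigcup_j(P_j^\star+I_j),
\]
and define $W'$ likewise with $P_j'$. Then,
\[
  f\;:=\;1_\vL-1_\vG\;=\;\sum_j\ \sum_{v\in\oplam(I_j+h)}\big(1_{v+P_j}-1_{v+P_j'}\big).
\]
We call the summands {\em clusters\/} of level $j$. Each has sum zero. The clusters of
all levels above $j$ together occupy a $D_j$-separated set.

{\em Existence.} We claim that $|\sum_{n\in S}f(n)|\le C|\partial S|$ for all finite
$S\subset\ZZ^2$, where $\partial S$ is the edge boundary. The function $1_S$ is a signed
sum of indicator functions of interiors of simple closed curves in the dual lattice,
whose lengths add up to $|\partial S|$. So, let $S$ be the interior of one such curve,
of length $l$.

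If $D_j\le l$, a cluster of level $j$ contributes only if its rectangle
$v+[0,3N_j]\times[0,N_j]$ meets the curve. There are $O(l/D_j)$ such clusters, and each
contributes at most $N_j$. The sum over these $j$ is $O(l)$. At the first level with
$D_j>l$, only $O(1)$ clusters meet $S$. Each has two points per row and so contributes
$O(l)$. All higher levels together have at most one point in $S$. This proves the claim.

By the max-flow min-cut theorem \cite{FF} and compactness, $f$ is the divergence of a
bounded integer flow on $\ZZ^2$. Adding up this flow along the common sides of squares
of side $\ell$ gives a flow of size $O(\ell)$ between the squares. As $\vL$ is Delone,
Lemma~\ref{match} provides a bounded bijection for large $\ell$.

{\em No uniform mean.} Fix a smooth $0\le\chi\le1$ with support in $(-1,2)^2$ and
$\chi=1$ on $[0,1]^2$. Pick $v_j\in\oplam(I_j+h)$ and put $\chi_j=\chi((\cdot-v_j)/N_j)$.
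Level $j$ contributes exactly $N_j$ to $\sum_nf(n)\chi_j(n)$, and the higher levels
contribute at most $1$ in modulus. For $i<j$, there are $O(N_j^2/D_i^2)$ clusters of
level $i$ that meet the support of $\chi_j$. Each contributes $O(N_i^2/N_j)$, as it has
sum zero. The total over $i<j$ is $O(N_j/A^2)$, with a constant that depends only on
$\chi$. So, if $A$ was chosen large enough,
\begin{equation}\label{flux}
  \sum_nf(n)\chi_j(n)\;\ge\;\tfrac12N_j-1\qquad\text{for all }j.
\end{equation}
On the other hand, any bounded bijection gives
\[
  \sum_nf(n)\chi_j(n)=\sum_{x\in\vL}\big(\chi_j(x)-\chi_j(x+p(x))\big)
  =-\frac1{N_j}\sum_{x\in\vL}\nabla\chi\Big(\frac{x-v_j}{N_j}\Big)\cdot p(x)+O(1).
\]
If $p$ has the uniform mean $\bar p$, approximation of $\nabla\chi$ by step functions
shows that the last sum is $N_j^2\big(\bar p\cdot\int\nabla\chi+o(1)\big)=o(N_j^2)$. This
contradicts \eqref{flux}.
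\end{proof}

\noindent{\sc Remark}.
In \cite{EGKL}, the windows of bounded distance equivalent regular model sets are shown
to be equidecomposable, up to null sets, with measurable pieces. In dimension one, the
pieces can be taken Riemann measurable. Theorem~\ref{modelsets} shows that the latter
fails in dimension two, since such pieces would give a displacement with a uniform mean
for almost every $h$. To obtain a Euclidean internal space, regard $W$ and $W'$ as
subsets of $[0,1)$ and use the lattice
$\{(n+yw,y):n\in\ZZ^2,\ y\in n\cdot a+\ZZ\}$ with a generic $w\in\RR^2$. This moves both
model sets by a bounded amount. Windows with countable boundary also appear in Haynes'
recent counterexample on bi-Lipschitz equivalence \cite{Hay}.

\section{Other groups and further aspects}\label{Further}

Finally, we turn to a second countable, non-compact, locally compact Abelian group $G$.
Section~\ref{Generalities} carries over without change. As in \cite{BL2}, a set is
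{\em $V\!$-discrete\/} if each translate of the neighbourhood $V$ of $0$ contains at most
one of its points. A displacement is now a stationary marking with values in a compact
subset of $G$. It is almost periodic if the marked set is $\cK$-measurable.

\begin{theorem}\label{groups}
Let $G$ be as above.
\begin{itemize}
\item[\rm (a)] Let $\vL$ be a pure point diffractive stationary Delone set in $G$, with a
displacement $q$. Then, $\omega_q$ is pure point diffractive if and only if
$\omega_q=\omega_p$ almost surely, for an almost periodic displacement $p$ defined on the
product of $X$ with a compact group rotation.
\item[\rm (b)] The group $G$ is a Lie group if and only if, for every $V$, there is a
compact set $K\subset\widehat G$ such that each $V\!$-discrete stationary set whose
diffraction is pure point on $K$ is pure point diffractive.
\end{itemize}
\end{theorem}
\begin{proof}
(a): In the proof of Theorem~\ref{converse}, only the grids and the ordering of points
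need a replacement. Choose an open, compactly generated subgroup
$G_0\cong\RR^a\times\ZZ^b\times H$, with $H$ compact, which contains the values of $q$ and
a compact set $E$ with $\vL+E=G$. Let $\pi\colon G_0\to\RR^n$ be the natural map, where
$n=a+b$. The $n$-dimensional solenoid $\Sol$ is divisible, so $G_0\to\RR^n\to\Sol$ extends
to a homomorphism $\iota\colon G\to\Sol$. It is continuous, because $G_0$ is open. Choose
also a continuous injective homomorphism $\iota'\colon G\to\TT^\NN$, and let $G$ act on
$\Sol\times\TT^\NN$ through $(\iota,\iota')$.

Given $(z,z')\in\Sol\times\TT^\NN$, map a coset $t+G_0$ to $\RR^n$ by $x\mapsto\pi(x-t)$,
and pull back the grid and the dyadic structure of $z-\iota(t)$. The result is equivariant
and independent of the representative $t$. Order points $x$ by a fixed Borel linear order
of the values $\iota'(x)-z'$. For large $\ell$, each cell contains at least $c\,\ell^n$
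points of $\vL$, of which at most $C\ell^{n-1}$ are close enough to another cell to be moved
there by $q$. The proof of Theorem~\ref{converse} now applies in each coset. If $n=0$, each
coset is a single cell, and no flow is needed.

(b): If $G$ is a Lie group, then $G\cong\RR^a\times\TT^b\times D$ with $D$ discrete. For
$n=a+b=0$, take $K=\widehat G$. Otherwise, the part of a $V\!$-discrete set in the identity
component lifts to an $r$-separated subset of $\RR^n$, with $r$ depending only on $V$. Let
$B\subset\RR^n$ be a closed ball of radius $R_n/r$, and put
$K=(B\cap(\RR^a\times\ZZ^b))\times\widehat D$. If $\gh_\omega$ is pure point on $K$, the
diffraction $\sigma$ of $\omega-\omega'$, in the joining over $\cK$, vanishes on $K$.
Restrict $\omega-\omega'$ to the identity component and lift it to $\RR^n$. By
\eqref{dworkin}, the diffraction of the lift is the image of $\sigma$ under the projection
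to $\RR^a\times\ZZ^b$, so it vanishes on $B$. By Proposition~\ref{gap}(a), $\omega=\omega'$
on the identity component. By stationarity, this holds everywhere, and
$\gh^{\,\rm c}_\omega=0$.

Now, suppose that $G$ is not a Lie group. The action of $G$ on $\TT^\NN$ through $\iota'$ is
free, and it has a lacunary Borel cross-section \cite{Kec}. Its return times form a non-empty
stationary set $\vL$, which is $(V+V)$-discrete for some symmetric $V$. It is pure point
diffractive by Lemma~\ref{copy}(b). Let $K\subset\widehat G$ be compact. Since $G$ has
arbitrarily small non-trivial compact subgroups, there is one, $N\subset V$, with
$K\subset N^\perp$. Displace the points of $\vL$ independently, according to the normalized
Haar measure $\theta$ of $N$. The result is $V\!$-discrete, and conditioning on $\vL$ gives,
as in \cite{Hof},
\[
  \EE\,|(h*\omega_q)(0)|^2\;=\;\EE\,|(h*\theta*\delta_\vL)(0)|^2
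  +\dens(\vL)\big(\|h\|_2^2-\|h*\theta\|_2^2\big).
\]
Thus, its diffraction is pure point on $N^\perp$, while it is a positive multiple of Haar
measure on the complement. The latter is continuous, as $\widehat G$ is not discrete.
\end{proof}

The main question left open is the value of $\varrho_d$ for $d\ge2$. In the plane, the
natural candidate is the hexagonal value $2/\sqrt3$, which also occurs as a lower bound in
super-resolution \cite{CM}. By Theorem~\ref{radius}, any upper bound for $\varrho_d$ is also
a transference inequality for lattices.

\end{document}
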